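\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vac}{\mathsf{vac}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfe}{\mathbf{e}}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}
\title{On the Product Formula for the Instanton $R$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stable envelopes on the instanton moduli space define an $R$-matrix acting in the
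tensor square of the Fock space. Smirnov expressed it as an infinite product of
explicit fermionic series. We give a short proof of this formula, starting from the
general properties of stable envelopes. Each factor is determined by its vacuum
matrix element. This element is a telescoping product, and the fermionic series is
its Newton expansion. The proof needs no Yangians, fusion or Howe duality.
\end{abstract}

\tableofcontents

\section{Introduction}

In the quantum inverse scattering method, the symmetries and the commuting
Hamiltonians of a model are extracted from a single operator, its $R$-matrix.
Maulik and Okounkov \cite{MO} showed that such operators come from torus actions on
symplectic varieties. For the moduli space of rank two instantons their construction
gives an operator $\cR(u)$ in $\cF\otimes\cF$, where $\cF$ is the equivariant
cohomology of the Hilbert schemes of points in $\C^2$. It depends on the weights
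$t_1,t_2$ of the plane, and the $R$-matrices of higher rank are products of copies
of it. It is closely related to the reflection operator of Liouville theory
\cite{MO,Pr}.

Smirnov \cite{Sm} found an explicit expression for $\cR(u)$. To state it, identify
$\cF$ with the charge zero fermion Fock space by means of the stable basis
(section \ref{basis}), put $\hbar=t_1+t_2$, and let
\[
\Omega_m=\sum_{r\in\Z+\frac12}\psi_r^*\otimes\psi_{r+m},\qquad
\Omega_m^*=\sum_{r\in\Z+\frac12}\psi_r\otimes\psi^*_{r+m}.
\]
For $m\in\Z$ write $x=u+mt_1$ and $m_-=\max(0,-m)$, and define
\begin{equation}\label{series}
S_m=\frac{x+m_-\hbar}{x}\ \sum_{k=0}^{\infty}
\frac{(-\hbar)^k}{k!\,(x+\hbar)(x+2\hbar)\cdots(x+k\hbar)}\ \Omega_m^k\,\Omega_m^{*k}.
\end{equation}

\begin{theorem}
On each graded piece of $\cF\otimes\cF$ all but finitely many $S_m$ are the
identity, and
\begin{equation}\label{main}
\boxed{\ \cR(u)=\prod_{m\in\Z}^{\longleftarrow}S_m=\cdots S_1\,S_0\,S_{-1}\cdots\ }
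\end{equation}
\end{theorem}

This is the formula of \cite[section 5.4]{Sm}, with the basis and two conventions
made precise. First, the vacuum $\vac$ fills the negative modes, so that the shift
of modes $r\mapsto r+1$ raises the charge, as is required there. Second, the scalar
in front of (\ref{series}), which is not displayed in \cite{Sm}, makes every factor
fix $\vac\otimes\vac$, as $\cR(u)$ does. Without it the factors with $m<0$ would
multiply this vector by $(u+mt_1)/(u-mt_2)$, and the product would diverge.

The derivation in \cite{Sm} begins by factoring $\cR(u)$ into the $R$-matrices $R_m$
of certain $A_\infty$ quiver varieties; see also \cite[section 4.3]{MO}. Next,
geometric $R$-matrices of type $A$ are identified with those of the Yangian of
$\mathfrak{gl}(N)$. This is a result of McBreen \cite{McB}, which rests on the
Yangian action on the cohomology of quiver varieties \cite{Var}. The Yangian
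$R$-matrices are then obtained by fusion, the series is inferred from computed
cases, and $N$ is sent to infinity. Dalipi and Felder \cite{DF} later proved the
series for exterior powers, in a $q$-deformed form, and justified the limit. They use
quantum Howe duality and the eigenvalues found by Date and Okado \cite{DO}. Together
these works give the simplest complete proof of (\ref{main}) that we know of.

We keep the factorization and replace all the later steps by a direct proof that
$R_m=S_m$. Both operators commute with $\mathfrak{gl}_\infty$, and such an operator
is determined by its matrix elements on $\vac\otimes\cF$. For $R_m$ these elements
are ratios of Euler classes, which telescope. The comparison with $S_m$ is then the
identity
\begin{equation}\label{newton}
\sum_{k=0}^{K}\frac{(-\hbar)^k\,K(K-1)\cdots(K-k+1)}{(x+\hbar)\cdots(x+k\hbar)}
=\frac{x}{x+K\hbar},
\end{equation}
a case of the Chu--Vandermonde sum. Thus the coefficients in (\ref{series}) come
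from the Newton expansion of $x/(x+K\hbar)$ as a function of $K$.

Several of the ideas we use are known. The correspondence which adds a box is
Nakajima's \cite{Nak2}. That correspondences of this kind commute with stable
envelopes is a principle from \cite[chapter 4]{MO}; we prove the case we need.
Recovering an operator from its vacuum matrix element is used in \cite{MO} and, for
the Heisenberg algebra, in \cite[section 6.3]{Sm}. Our contribution is to apply this
device to each factor separately, where it reduces the computation to
(\ref{newton}). Apart from standard geometry, the proof quotes only the three general
facts listed in section \ref{facts}.

Section \ref{prelim} fixes notation for the moduli space and the fermions. Section
\ref{stable} recalls stable envelopes. In section \ref{Rsec} we define $\cR(u)$ and
factor it, and in section \ref{comp} we compute the factors. Section \ref{exp}, which
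is not needed for the proof, tests the formula on the first Chern class of the
tautological bundle.

\section{Instantons and fermions}\label{prelim}

\subsection{The instanton moduli space}

We recall the ADHM description \cite{Nak1}. Let $V=\C^n$ and $W=\C^2$. The space
$\cM(n,2)$ is the set of $GL(V)$-orbits of quadruples
\[
B_1,B_2\in\End V,\quad I\in\Hom(W,V),\quad J\in\Hom(V,W),\qquad [B_1,B_2]+IJ=0,
\]
which are stable, meaning that $I(W)$ generates $V$ under $B_1,B_2$. It is smooth and
symplectic. It is projective over the affine quotient obtained by dropping stability,
and the determinant of the tautological bundle $\cV$, with fiber $V$, is ample. Put
$X=\coprod_n\cM(n,2)$. The same construction with $W=\C$ gives
$\Hilb=\coprod_n\Hilb_n$.

Let $T$ be the three-dimensional torus with basic characters $a,q_1,q_2$. We write
$u,t_1,t_2$ for the corresponding weights and set $q=q_1q_2$. The torus acts on $X$
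so that $W=1\oplus a$ and the maps $B_i\colon q_i\cV\to\cV$, $I\colon W\to\cV$,
$J\colon q\cV\to W$ are equivariant. In $K$-theory
\begin{equation}\label{tangent}
TX=T^{1/2}+q^{-1}(T^{1/2})^\vee,\qquad T^{1/2}=\Hom(W,\cV)+(q_1^{-1}-1)\End\cV .
\end{equation}

The subtori $A=\{q_1=q_2=1\}$ and $\hat A=\{q=1\}$ preserve the symplectic form. We
have $X^A=\Hilb\times\Hilb$, and $X^{\hat A}$ is the set of pairs of partitions
$(\lambda,\mu)$. At such a point $J=0$, the boxes of $\lambda$ and $\mu$ form a basis
of $V$, and $B_1,B_2$ move a box to the next column and the next row respectively.
The box in row $i$ and column $j$ has \emph{content} $j-i$. Its weight is $\chi$ if
it lies in $\lambda$ and $u+\chi$ if it lies in $\mu$, where
\begin{equation}\label{chi}
\chi=(j-1)t_1+(i-1)t_2=(j-i)t_1+(i-1)\hbar .
\end{equation}

\subsection{The Fock space}

Consider the half-infinite wedge space on symbols $e_r$, $r\in\Z+\frac12$, over the
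field $\C(u,t_1,t_2)$. We declare the ordered wedge monomials orthonormal. Let
$\psi_r=e_r\wedge$ and let $\psi_r^*$ be its transpose. The charge zero subspace $\cF$
has the basis
\[
|\lambda\rangle=e_{\lambda_1-1/2}\wedge e_{\lambda_2-3/2}\wedge\cdots,\qquad
\vac=|\emptyset\rangle .
\]
Let $M(\lambda)=\{\lambda_i-i+\frac12\}_{i\ge1}$ be the set of occupied modes. Tensor
products are ordinary (ungraded), and
$|\lambda,\mu\rangle=|\lambda\rangle\otimes|\mu\rangle$. We grade $\cF\otimes\cF$ by
$|\lambda|+|\mu|$.

For $d\in\Z$ the operator $f_d=\psi_{d+1/2}\psi^*_{d-1/2}$ adds a box of content $d$
to $\lambda$ if this is possible, and kills $|\lambda\rangle$ otherwise. Let
$n_d(\lambda)$ be the number of boxes of content $d$, and set
\[
\varphi_d(\lambda)=\delta_{d,0}+n_{d-1}(\lambda)-n_d(\lambda),\qquad
h_d(\lambda)=\varphi_d(\lambda)+n_{d+1}(\lambda)-n_d(\lambda).
\]
Write $[P]=1$ if $P$ is true and $[P]=0$ if not. Adding boxes one at a time, we get
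\begin{equation}\label{maya}
[\,d-\tfrac12\in M(\lambda)\,]=\varphi_d(\lambda)+[\,d<0\,].
\end{equation}
Hence $h_d(\lambda)=[d-\frac12\in M(\lambda)]-[d+\frac12\in M(\lambda)]$. This is $1$
if a box of content $d$ can be added, $-1$ if one can be removed, and $0$ otherwise.
Finally let $\nu(\lambda)=\sum_{d\ge0}n_d(\lambda)$. If a box $\Box$ of content $d$
can be added, then (\ref{maya}) gives
\begin{equation}\label{nu}
\varphi_d(\lambda)=[\,d\ge0\,]=\nu(\lambda+\Box)-\nu(\lambda).
\end{equation}

\section{Stable envelope}\label{stable}

\subsection{Leaves, slopes and the stable map}\label{facts}

Let $Y$ be the fixed locus in $X$ of a subtorus of $\hat A$, possibly the trivial
one, and let $T^{1/2}Y$ be the fixed part of $T^{1/2}|_Y$. Let $G\subset\hat A$ be
another subtorus. The weights of $G$ normal to $Y^G$ cut its real Lie algebra into
\emph{chambers}. Fix a chamber $\fC$ and a cocharacter $\sigma\in\fC$.

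The \emph{leaf} of a component $Z\subset Y^G$ consists of the points $y$ with
$\lim_{z\to0}\sigma(z)y\in Z$. Write $Z'\preceq Z$ if $Z'$ meets the closure of this
leaf, and extend by transitivity. The \emph{slope} of $Z$ is the union of the leaves
of all $Z'\preceq Z$. Let $N_-$ be the part of the normal bundle to $Z$ with negative
$\sigma$-weights. Let $\operatorname{ind}Z$ be the rank of the part of $T^{1/2}Y|_Z$
with positive $\sigma$-weights. We use the following facts from \cite{MO}.

\begin{itemize}
\item[(a)] (Section 3.2.) Slopes are closed. If $Z'\prec Z$, then the $\sigma$-weight
of an ample line bundle is smaller on $Z'$ than on $Z$.

\item[(b)] (Theorem 3.3.4.) There is a unique $H_T^\bullet(\mathrm{pt})$-linear map
$\Stab_\fC\colon H^\bullet_T(Y^G)\to H^\bullet_T(Y)$ with the following properties.
For $\xi\in H^\bullet_{T/G}(Z)$ the class $\Stab_\fC(\xi)$ is supported on the slope
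of $Z$, it restricts to $(-1)^{\operatorname{ind}Z}e(N_-)\,\xi$ on $Z$, and its
restriction to any $Z'\prec Z$ has degree less than $\frac12\operatorname{codim}Z'$
in the equivariant parameters of $G$.

\item[(c)] (Lemma 3.6.1.) Let $\fC'$ be a face of $\fC$, spanning the Lie algebra of a
subtorus $G'$. Then $\Stab_\fC=\Stab_{\fC'}\circ\Stab_{\fC/\fC'}$, where the last map
is taken for the action of $G/G'$ on $Y^{G'}$.
\end{itemize}

The sign in (b) is our choice of polarization. It is compatible with (c), because the
indices of the two steps add. By triangularity and localization, $\Stab_\fC$ is
invertible over $\C(u,t_1,t_2)$. For $G=A$ the chambers are $\pm u>0$, and we write
$\Stab_\pm$.

\subsection{Expansion in stable envelopes}

Suppose that a union of components of $Y$, which we again call $Y$, has pure
dimension $2D$ and finitely many $A$-fixed points. Let $Y^\pm$ be the union of all
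leaves for the chamber $\pm u>0$. The next lemma is the usual argument for uniqueness
in (b).

\begin{lemma}\label{expand}
If $\xi\in H_T^\bullet(Y)$ is supported on $Y^\pm$ and $\deg_u\xi|_p\le D$ for all
$p\in Y^A$, then
\[
\xi=\sum_p c_p\Stab_\pm(p),\qquad
c_p=\lim_{u\to\infty}\frac{\xi|_p}{\Stab_\pm(p)|_p}.
\]
\end{lemma}

\begin{proof}
After subtracting the sum we have $\deg_u\xi|_p<D$ for all $p$, and we must show that
$\xi=0$. By (a), number the fixed points so that the union $L_k$ of the first $k$
leaves is closed for every $k$. Suppose $\xi$ is supported on $L_k$. The $k$-th leaf
is an affine space, so on $Y\setminus L_{k-1}$ the class $\xi$ is $c$ times the class
of this leaf, with $c\in H^\bullet_T(\mathrm{pt})$. Then $\xi|_{p_k}=c\,e(N_-)$. As
$\deg_u e(N_-)=D$, we get $c=0$. So $\xi$ is supported on $L_{k-1}$, and we conclude
by induction.
\end{proof}

\section{$R$-matrix}\label{Rsec}

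\subsection{Definition and the stable basis}\label{basis}

The instanton $R$-matrix is the operator
\[
\cR(u)=\Stab_+^{-1}\circ\Stab_-
\]
for the action of $A$ on $X$. It acts in the localized cohomology of
$\Hilb\times\Hilb$.

The torus $\hat A/A$ acts on $\Hilb$ with isolated fixed points $\lambda$. We identify
the localized cohomology of $\Hilb$ with $\cF$ by
\[
|\lambda\rangle=(-1)^{\nu(\lambda)}\Stab_{t_1<0}(\lambda).
\]
The sign simply makes this class restrict to $e(N_-)$ at $\lambda$, since by
(\ref{tangent}) the index of $\lambda$ is $\sum_{d<0}n_d+\sum_dn_d^2$, which has the
parity of $\nu(\lambda)$. (In Nakajima's bosonic coordinates these classes are
rescaled Schur polynomials \cite{Sh}. We do not use this.) Correspondingly, we
identify the localized cohomology of $X^{\hat A}$ with $\cF\otimes\cF$, so that
$|\lambda,\mu\rangle$ is $(-1)^{\nu(\lambda)+\nu(\mu)}$ times the class of the point
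$(\lambda,\mu)$.

\subsection{Factorization}

Let $Q_m\subset\hat A$ be the subtorus $(a,q_1,q_2)=(z^{-m},z,z^{-1})$, and let
$Y_m=X^{Q_m}$. The torus $\hat A/Q_m\simeq A$ acts on $Y_m$ with fixed set
$X^{\hat A}$. Define the \emph{root $R$-matrix}
\[
R_m=\big(\Stab^{Y_m}_+\big)^{-1}\circ\Stab^{Y_m}_-\ \in\End(\cF\otimes\cF).
\]

\begin{proposition}\label{factor}
On each graded piece $R_m=1$ for all but finitely many $m$, and
$\cR(u)=\cdots R_1R_0R_{-1}\cdots$.
\end{proposition}

\begin{proof}
Fix $n\ge1$. By (\ref{tangent}), the walls for the action of $\hat A$ on $\cM(n,2)$
are the line $t_1=0$ and finitely many lines $u+mt_1=0$. Let $\fC_m$ be the chamber
containing $(u,t_1)=(m+\frac12,-1)$. If $u+mt_1=0$ is a wall, then (c), applied to the
common face of $\fC_{m-1}$ and $\fC_m$, gives
\[
\Stab_{\fC_m}^{-1}\circ\Stab_{\fC_{m-1}}=R_m .
\]
If it is not a wall, both sides are $1$. So the product of the $R_m$ equals
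$\Stab_{\fC_N}^{-1}\circ\Stab_{\fC_{-N}}$ for large $N$.

The chamber $\fC_{\pm N}$ has the face $\{t_1=0,\ \pm u>0\}$. By (c),
$\Stab_{\fC_{\pm N}}$ is $\Stab_\pm$ composed with the stable map of
$\Hilb\times\Hilb$ for $t_1<0$. By uniqueness in (b), the latter is
$\Stab_{t_1<0}\otimes\Stab_{t_1<0}$, which is the identity of $\cF\otimes\cF$ under
our identifications.
\end{proof}

\section{Computation of $R$-matrices}\label{comp}

Fix $m$ and write $Y=Y_m$. On $Y$ the action of $Q_m$ defines gradings
$\cV=\bigoplus\cV_d$ and $W=\bigoplus W_d$, with
$w_d=\dim W_d=\delta_{d,0}+\delta_{d,-m}$. Thus $Y=\coprod Y(v)$, where
$v_d=\operatorname{rk}\cV_d$. At a fixed point the boxes of degree $d$ are those of
content $d$ in $\lambda$ and of content $d+m$ in $\mu$, so
\[
(\lambda,\mu)\in Y(v)\iff n_d(\lambda)+n_{d+m}(\mu)=v_d\ \text{ for all }d.
\]
Let $F(v)\subset\cF\otimes\cF$ be the span of the corresponding vectors, and put
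\[
\bff_d=f_d\otimes1+1\otimes f_{d+m}\colon\ F(v)\to F(v+\delta_d).
\]

\noindent\textbf{Definition.} An operator in $\cF\otimes\cF$ is \emph{invariant} if it
preserves every $F(v)$ and commutes with every $\bff_d$.

\subsection{Invariant operators}

\begin{proposition}\label{unique}
An invariant operator $U$ is determined by the numbers
$\langle\emptyset,\mu|U|\emptyset,\mu\rangle$.
\end{proposition}

\begin{proof}
Let $\bfe_d$ be the transpose of $\bff_d$. The commutator $[\bfe_d,\bff_d]$ acts on
$F(v)$ by the scalar $h_d(\lambda)+h_{d+m}(\mu)=w_d+v_{d-1}+v_{d+1}-2v_d$. So these
operators give an action of $\mathfrak{sl}_2$ on the finite-dimensional space
$\bigoplus_kF(v+k\delta_d)$. In the endomorphisms of this space, $[U,\bfe_d]$ has
weight $2$ and is killed by $\operatorname{ad}\bff_d$, so it is zero. Thus $U$ also
commutes with every $\bfe_d$.

Let $\cF_{\vac}=\vac\otimes\cF$. This subspace is preserved by the $\bfe_d$. It
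generates $\cF\otimes\cF$ under the $\bff_d$, by induction on $|\lambda|$ from
\[
f_d|\lambda\rangle\otimes y
=\bff_d\big(|\lambda\rangle\otimes y\big)-|\lambda\rangle\otimes f_{d+m}y .
\]
Suppose that the given numbers vanish. Different vectors $|\emptyset,\mu\rangle$ lie
in different $F(v)$, so the orthogonal complement of $U(\cF_{\vac})$ contains
$\cF_{\vac}$. This complement is preserved by the $\bff_d$, hence is everything.
Therefore $\ker U$ contains $\cF_{\vac}$. It too is preserved by the $\bff_d$, and so
$U=0$.
\end{proof}

\subsection{The fermionic series}

For a partition $\mu$ put $K(\mu)=m_-+n_m(\mu)$. The boxes of content $m$ in $\mu$ lie
in the rows $m_-<i\le K(\mu)$, and $K(\mu)$ is the number of $i\ge1$ with
$\mu_i-i\ge m$.

\begin{proposition}\label{fermi}
The operator $S_m$ is invariant, and
$\displaystyle\langle\emptyset,\mu|S_m|\emptyset,\mu\rangle
=\frac{x+m_-\hbar}{x+K(\mu)\hbar}$.
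\end{proposition}

\begin{proof}
The summand $\psi_r\otimes\psi^*_{r+m}$ of $\Omega_m^*$ moves a fermion from the mode
$r+m$ of the second factor to the mode $r$ of the first. These summands commute and
square to zero, and only finitely many are nonzero on a given vector. So
(\ref{series}) is a finite sum on each vector. Its terms preserve both charges and
the numbers $[r\in M(\lambda)]+[r+m\in M(\mu)]$, which determine $v$ by (\ref{maya}).
The Clifford relations give
\[
[\bff_d,\Omega_m^*]
=\psi_{d+1/2}\otimes\psi^*_{d+m-1/2}-\psi_{d+1/2}\otimes\psi^*_{d+m-1/2}=0,
\]
and likewise $[\bff_d,\Omega_m]=0$. So $S_m$ is invariant.

In $|\emptyset,\mu\rangle$ the fermions that $\Omega_m^*$ can move are those in the
modes of $M(\mu)$ above $m$. There are $K=K(\mu)$ of them. Hence
$\Omega_m^{*k}|\emptyset,\mu\rangle$ is $k!$ times a signed sum of $\binom Kk$
distinct basis vectors. Since $\Omega_m$ is the transpose of $\Omega_m^*$,
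\[
\langle\emptyset,\mu|\,\Omega_m^k\Omega_m^{*k}\,|\emptyset,\mu\rangle=k!^2\binom Kk .
\]
It remains to prove (\ref{newton}). Its $k$-th term $s_k$ satisfies
$(x+(k+1)\hbar)s_{k+1}=-(K-k)\hbar s_k$, that is,
\[
(x+K\hbar)s_k=(x+k\hbar)s_k-(x+(k+1)\hbar)s_{k+1}.
\]
Summing over $k$ gives $(x+K\hbar)\sum s_k=x$.
\end{proof}

\subsection{Vacuum matrix element of the root $R$-matrix}

For the rest of section \ref{comp}, $\Stab_\pm$ denotes the stable maps of $Y$.

\begin{proposition}\label{vacuum}
$\displaystyle\langle\emptyset,\mu|R_m|\emptyset,\mu\rangle
=\frac{x+m_-\hbar}{x+K(\mu)\hbar}$.
\end{proposition}

\begin{proof}
Let $p=(\emptyset,\mu)\in Y(v)$. The $A$-weight of $\det\cV$ at a fixed point
$(\lambda',\mu')$ is $|\mu'|u$, and $|\lambda'|+|\mu'|$ is constant on $Y(v)$. By (a),
$p$ is maximal for the chamber $u>0$, so $\Stab_+(p')|_p=0$ for all $p'\ne p$.
Restricting $\Stab_-(p)=\Stab_+(R_m\,p)$ to $p$ shows that the matrix element is
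$\Stab_-(p)|_p\big/\Stab_+(p)|_p$.

The part of $T^{1/2}Y|_p$ on which $A$ acts nontrivially is $\cV_0$. By (\ref{chi})
its weights are $x+(i-1)\hbar$ for $m_-<i\le K(\mu)$. By (\ref{tangent}) the remaining
tangent weights are $-(x+i\hbar)$. With the signs prescribed in (b), the ratio is
\[
\prod_{i=m_-+1}^{K(\mu)}\frac{x+(i-1)\hbar}{x+i\hbar}
=\frac{x+m_-\hbar}{x+K(\mu)\hbar}.\qedhere
\]
\end{proof}

\subsection{Invariance of the root $R$-matrix}

\begin{proposition}\label{hecke}
The operator $R_m$ is invariant.
\end{proposition}

\begin{proof}
By definition $R_m$ preserves each $F(v)$. Fix $v$ and $d$, and put $v'=v+\delta_d$
and $\varphi=w_d+v_{d-1}-v_d$. It suffices to construct a map
$\Theta\colon H_T^\bullet(Y(v))\to H_T^\bullet(Y(v'))$ such that, for both chambers,
\begin{equation}\label{inter}
\Theta\circ\Stab_\pm=(-1)^\varphi\,\Stab_\pm\circ\,\bff_d .
\end{equation}
We will deduce this from Lemma \ref{expand}.

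\smallskip
\emph{The map $\Theta$.} On $Y(v')$ consider the complex
\[
q\cV_d\xrightarrow{\ \iota=(B_2,-B_1,J)\ }
q_1\cV_{d-1}\oplus q_2\cV_{d+1}\oplus W_d
\xrightarrow{\ \tau=(B_1,B_2,I)\ }\cV_d .
\]
By stability $\tau$ is onto, so $\ker\tau$ is a vector bundle. On the bundle
$\mathbb P(\cV_d)$ of lines $\ell\subset\cV_d$, the map $\iota$ gives a section of
$\Hom(q\ell,\ker\tau)$. Its zero scheme $H$ consists of the pairs $(y',\ell)$ with
$\ell$ killed by $B_1,B_2,J$. There is a proper projection $\pi\colon H\to Y(v')$, and
taking the quotient by $\ell$ gives a map $\rho\colon H\to Y(v)$. Let $[H]$ be the
localized Euler class of the section, and define
\[
\Theta(\xi)=\pi_*\big(\rho^*\xi\cap[H]\big).
\]
Recall that the localized Euler class commutes with restriction to a fiber of
$\mathbb P(\cV_d)$, and that on a smooth zero scheme it is the Euler class of the
excess bundle (\cite[sections 6.3, 14.1]{Fu}; see \cite{EG} for the equivariant
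setting).

\smallskip
\emph{Supports.} Since $X$ is proper over the affine quotient, a point lies in $Y^\pm$
exactly when its image in that quotient has a limit. Let $(y',\ell)\in H$ and
$y=\rho(y',\ell)$. Rescaling $\ell$ to zero degenerates $y'$ to the direct sum of $y$
and a line on which all maps vanish. So the image of $y'$ in the affine quotient is
the value at $y$ of an equivariant morphism, and $y\in Y^\pm$ implies $y'\in Y^\pm$.
Thus $\Theta$ preserves the property of being supported on $Y^\pm$.

\smallskip
\emph{Restriction to fixed points.} Over a fixed point $(\lambda',\mu')\in Y(v')$ the
fiber of $H$ is $\mathbb P(\ker\iota)$, with excess bundle
$\Hom(q\ell,\ker\tau/\im\iota)$. The space $\ker\iota$ is spanned by the removable
boxes of degree $d$. The complex splits into a $\lambda'$-part of $A$-weight $0$ and a
$\mu'$-part of $A$-weight $u$. Counting dimensions, we see that
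$\dim(\ker\tau/\im\iota)-\dim\ker\iota$ equals $h_d(\lambda')$ for the first part and
$h_{d+m}(\mu')$ for the second. So each part contributes one line to $\ker\iota$ if
this number is $-1$, one line to $\ker\tau/\im\iota$ if it is $1$, and nothing else.
Localization on $\mathbb P(\ker\iota)$, which is empty, a point or $\mathbb P^1$,
gives
\begin{equation}\label{local}
\Theta(\xi)|_{(\lambda',\mu')}
=(u+c)^{h_{d+m}(\mu')}\ \xi|_{(\lambda'-\Box,\,\mu')}
+(-u+c')^{h_d(\lambda')}\ \xi|_{(\lambda',\,\mu'-\Box)} .
\end{equation}
Here $c,c'$ are linear forms in $t_1,t_2$. Here and below $\Box$ is a box of degree
$d$, and a term is omitted if its diagram does not exist.

\smallskip
\emph{Degrees.} By (\ref{tangent}), half the dimension of $Y(v)$ is
$D(v)=\sum_jv_j(w_j+v_{j-1}-v_j)$. Hence
\[
D(v')-D(v)=h_d(\lambda)+h_{d+m}(\mu)-1\qquad\text{for all }(\lambda,\mu)\in Y(v).
\]
A partition to which $\Box$ can be added has $h=1$, so each exponent occurring in
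(\ref{local}) equals $D(v')-D(v)$. Therefore Lemma \ref{expand} applies to
$\Theta\Stab_\pm(\lambda,\mu)$. By the degree condition in (b), only the restriction
of $\Stab_\pm(\lambda,\mu)$ to $(\lambda,\mu)$ itself contributes to the limits.

\smallskip
\emph{Signs.} For both chambers this restriction has leading term $(-1)^bu^{D(v)}$,
where $b$ is the rank of the part of $T^{1/2}Y$ of $A$-weight $-u$. By
(\ref{tangent}),
\[
b=\sum_j n_j(\lambda)\,\varphi_{j+m}(\mu).
\]
Adding $\Box$ to $\lambda$ changes $b$ by $\varphi_{d+m}(\mu)$. Adding it to $\mu$
changes $b$ by $n_{d+1}(\lambda)-n_d(\lambda)=h_d(\lambda)-\varphi_d(\lambda)$. Thus
(\ref{local}) and Lemma \ref{expand} give
\[
\Theta\Stab_\pm(\lambda,\mu)
=(-1)^{\varphi_{d+m}(\mu)}\Stab_\pm(\lambda+\Box,\mu)
+(-1)^{\varphi_d(\lambda)}\Stab_\pm(\lambda,\mu+\Box).
\]
Now $\varphi_d(\lambda)+\varphi_{d+m}(\mu)=\varphi$. By (\ref{nu}), each of the two
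signs is therefore $(-1)^\varphi$ times the factor by which
$(-1)^{\nu(\lambda)+\nu(\mu)}$ changes when the box is added. In the basis
$|\lambda,\mu\rangle$ this is (\ref{inter}).
\end{proof}

\subsection{Formula for the instanton $R$-matrix}

\begin{proof}[Proof of the Theorem]
By Propositions \ref{fermi}, \ref{vacuum} and \ref{hecke}, the operators $R_m$ and
$S_m$ are invariant and have the same vacuum matrix elements. By Proposition
\ref{unique} they are equal. Proposition \ref{factor} now gives (\ref{main}).
\end{proof}

\section{Expansion of the instanton $R$-matrix}\label{exp}

We end with two checks of the signs and of the order of the factors. For $n=1$ only
$S_0$ differs from the identity, and (\ref{main}) becomes
$(u+\hbar P)/(u+\hbar)$, where $P$ exchanges $|\Box,\emptyset\rangle$ and
$|\emptyset,\Box\rangle$. This is the $R$-matrix of $T^*\mathbb P^1$.

Next let $\mathcal T(u)$ be the block of $\cR(u)$ on $\vac\otimes\cF$. The argument of
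Proposition \ref{vacuum}, applied to $X$, shows that $\mathcal T(u)$ is multiplication
by $e(a\cV)/e(aq\cV)$, where $\cV$ is now the tautological bundle of $\Hilb$. On
$\Hilb_n$ its coefficient of $u^{-2}$ is $\hbar c_1(\cV)+\hbar^2n(n+1)/2$.

We can also compute $\mathcal T(u)$ from (\ref{main}). The terms in which all
intermediate states lie in $\vac\otimes\cF$ multiply $|\mu\rangle$ by
$\prod_{\Box\in\mu}(u+\chi)/(u+\chi+\hbar)$. With $E_{r,s}=\psi_r\psi_s^*$, the
off-diagonal part of $S_m$ is
\[
\frac{\hbar}{u}\sum_{r\ne s}E_{r,s}\otimes E_{s+m,r+m}+O(u^{-2}).
\]
So the other terms start at order $u^{-2}$, where one factor applies some $E_{r,s}$
with $r>0>s$ to $\vac$ and a later factor undoes it. There are $k$ such pairs with
$r-s=k$. Comparing the coefficients of $u^{-2}$, we obtain
\[
c_1(\cV)\,|\mu\rangle=\Big(\sum_{\Box\in\mu}\chi
+\hbar\sum_{k\ge1}k\sum_{r>r'}E_{r,r-k}E_{r'-k,r'}\Big)|\mu\rangle .
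\]
For example, $c_1(\cV)|(1,1)\rangle=t_2|(1,1)\rangle-\hbar|(2)\rangle$. This agrees
with a direct computation on $\Hilb_2=\C^2\times T^*\mathbb P^1$. There the
restrictions to the fixed points $(2)$ and $(1,1)$ are
\[
|(2)\rangle\mapsto\big(t_2(t_2-t_1),\,0\big),\qquad
|(1,1)\rangle\mapsto\big(t_2\hbar,\,2t_2^2\big),\qquad
c_1(\cV)\mapsto(t_1,\,t_2).
\]

\end{document}
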